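\documentclass[notitlepage,11pt]{article}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{construction}{Construction}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\qed}{\hfill$\Box$\medskip}

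\title{The Limit Set of Exact Nash Equilibria\\ in Finite State Many Player Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study which solutions of a finite state mean field game are limits of exact closed-loop Nash equilibria. A cost that is common to all players and depends only on the path of their empirical measure does not change the mean field game, and with any such cost the $n$-player game has exactly one Nash equilibrium. We show that, when the common cost ranges over functionals bounded by $M_n$ and $n^{1/4}\ll M_n\ll n^{1/2}$, the limits of these equilibria are precisely the weak mean field equilibria. No monotonicity, potential structure or stability is assumed. Both exponents are sharp. If a uniformly vanishing change of the individual costs is also allowed, then $M_n$ may grow arbitrarily slowly, but it cannot stay bounded.

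\medskip
\noindent{\bf Keywords:} Mean field games, convergence problem, equilibrium selection, weak equilibria, finite state space.

\noindent{\bf AMS Classification:} 91A16, 91A15, 91A06, 60J27, 93E20.
\end{abstract}

\section{Introduction}

The subject of this paper is a symmetric $n$-player game in which each player controls the jump rates of a process on a finite set. The game has one Nash equilibrium, while its mean field game (MFG) may have many. The MFG is blind to costs that depend on the population alone, so it is the formal limit of a whole family of $n$-player games. We determine the set of limits of the Nash equilibria over this family. We also identify the range of sizes of the population costs in which the answer holds.

MFGs were introduced by Lasry and Lions \cite{LL} and by Huang, Malham\'e and Caines \cite{HMC}. Cardaliaguet, Delarue, Lasry and Lions \cite{CDLL} proved that closed-loop Nash equilibria converge when the master equation has a smooth solution. For the finite state model of Gomes, Mohr and Souza \cite{GMS}, convergence and Gaussian fluctuations were obtained in this way by Bayraktar and Cohen \cite{BC} and by Cecchin and Pelino \cite{CP}. A smooth solution forces the MFG to have a single equilibrium. Without uniqueness, the general results concern diffusion games and rest on compactness. The limit points of approximate Nash equilibria are \emph{weak} equilibria, whose flows of measures may be random. This is due to Lacker \cite{La16} and Fischer \cite{Fi} for open-loop controls and to Lacker \cite{La20} for closed-loop controls. Conversely, every weak equilibrium is a limit of \emph{approximate} closed-loop equilibria, when the players see a public signal (Lacker and Le Flem \cite{LLF}) or when there is a nondegenerate common noise (Djete \cite{Dj}).

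These converse theorems leave open the question of selection, recently restated by Daudin, Jackson and Seeger \cite{DJS}: do the \emph{exact} equilibria also reach all the equilibria of the MFG, or only some of them? The known answers concern special structures, and they point to selection. In the two-state game of Cecchin, Dai Pra, Fischer and Pelino \cite{CDFP} the limit minimizes a potential; see also \cite{BZ}. For open-loop controls, selection is proved in linear-quadratic models \cite{DF,CDi} and in submodular potential games \cite{DJS}. Nutz, San Martin and Tan \cite{NST} exhibit equilibria of a stopping game that are not limits. A related principle for vanishing common noise is proved in \cite{CDe}.

We give an answer for general finite state games. Add to the cost of every player the same functional of the path of the empirical measure, bounded by $M_n$. Allow also an individual running cost of size $\eps_n$, possibly zero, and put $\eta_n=\eps_n+M_n/\sqrt n$. We prove three results. Theorem \ref{T1} says that all limits are weak equilibria if $\eta_n\to0$. Theorem \ref{T2}, the main result, says that every weak equilibrium is the limit of the unique exact Nash equilibria for a suitable choice of these costs, provided that $M_n\to\infty$ and $M_n\eta_n$ exceeds a constant. The target may be unstable, may fail to minimize a potential, and may branch at random. No public signal is added to the game. Theorem \ref{T3} shows that the conditions are sharp, the second one up to a factor $M_n^{o(1)}$. For $\eps_n=0$ the picture is as follows.
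\begin{center}
\begin{tabular}{ll}
Bound on the common cost & Limits of exact Nash equilibria\\ \hline
$M_n\le n^{\alpha}$, $\alpha<1/4$ & some equilibria of the MFG may be missing\\
$n^{1/4}\ll M_n\ll n^{1/2}$ & exactly the weak equilibria of the MFG\\
$M_n\gg n^{1/2}$ & include every feasible flow, equilibrium or not
\end{tabular}
\end{center}
In the middle range, therefore, no criterion stated in terms of the MFG can discard any weak equilibrium. The conclusion is similar in spirit to the structure theorem of Weinstein and Yildiz \cite{WY}, although our games have complete information.

We now outline the method. Theorem \ref{T1} adapts the energy estimate of \cite[Theorem 2.1]{BC}, with a backward equation in place of the master equation. As in \cite{La20}, the reason it works is that few players can be influential at once. The scale $\sqrt n$ for this effect is familiar in economics \cite{FLP,AS,SW}. For Theorem \ref{T2} we steer the players by team payments \cite{Ho}, written as martingales whose jumps supply the missing incentives, as in Sannikov \cite{Sa} and Elie, Mastrolia and Possama\"i \cite{EMP}. The difficulty is that these martingales must be bounded on every history. When one of them reaches its bound the steering stops. The players anticipate this, more steering is needed, and the bound is reached sooner. We use two kinds of martingales and a barrier to show that this feedback can be contained in a tube of width $1/M_n$ around the target. Inside the tube the incentives need corrections of order $1/M_n$, and a team payment that provides them fluctuates by $\sqrt n/M_n$. The requirement $\sqrt n/M_n\lesssim M_n$ gives the exponent $1/4$. The randomness of the target is read from the players' own jump times.

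The costs we construct depend on $n$, on the target and on the whole past. We do not identify the equilibrium selected by one fixed game, and our results do not conflict with the selection theorems above.

Section \ref{S2} introduces the model, states the results and proves Theorem \ref{T1}. Section \ref{S3} contains the construction. Section \ref{S4} proves the lower bound on $M_n$. A discretization lemma is deferred to the appendix.

\subsection{Notation}
We write $[d]=\{1,\dots,d\}$, and $\calP([d])$ for the probability vectors on $[d]$. With $e_1,\dots,e_d$ the standard basis, $e_{xy}=e_y-e_x$. For $u\in\R^d$, put $\Delta_xu=(u(y)-u(x))_{y\ne x}$. The Euclidean norm is $|\cdot|$, and $r_+=\max\{r,0\}$. Paths of measures are viewed in the Skorokhod space. The constants $c,C>0$, and those in $O(\cdot)$, depend only on the data in Assumption \ref{A1} unless we say otherwise. They may change from line to line. A constant $C_n$ may also depend on $n$ and on the size of the perturbation.

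\section{The $n$-player game and the MFG}\label{S2}

\subsection{The stochastic model}
Fix $d\ge2$, $T>0$, $m_0\in\calP([d])$ and $0<\kappa<\bar\kappa$. A player in state $x$ chooses jump rates $a=(a_y)_{y\ne x}$ in $\calA_x=[\kappa,\bar\kappa]^{d-1}$.

\begin{assumption}\label{A1}
For each $x\in[d]$, the function $L(x,\cdot)$ is continuously differentiable and strongly convex on $\calA_x$. The functions $f(x,\cdot)$ and $g(x,\cdot)$ are Lipschitz on $\calP([d])$.
\end{assumption}
This assumption is in force throughout. We extend $f$ and $g$ to bounded Lipschitz functions on $\R^d$. The Hamiltonian $H(x,p)=\min_{a\in\calA_x}\{L(x,a)+a\cdot p\}$ and its minimizer $a^*(x,p)$ are Lipschitz in $p$.

The initial states of the $n$ players are independent with law $m_0$. Let $X^i_t$ be the state of player $i$ and let $\mu^n_t=\frac1n\sum_ie_{X^i_t}$. A \emph{history} $h$ consists of the initial states and a finite ordered list of jumps $(t,i,y)$, meaning that player $i$ moved to $y$ at time $t$. We write $x_i$ and $\mu$ for the states and the empirical measure at the end of $h$. A \emph{strategy} of player $i$ is a measurable map $a^i(t,h)\in\calA_{x_i}$, defined for $t$ no earlier than the last jump of $h$. A profile of strategies determines a law $\PP_{t,h}$ of the play from any $(t,h)$.

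A \emph{perturbation of size $(M,\eps)$}, where $M\ge1$ and $0\le\eps\le1$, consists of two objects.
\begin{enumerate}[label=(\alph*)]
\item A \emph{common cost} $\Xi$: a measurable function of the path of $\mu^n$, with $|\Xi|\le M$.
\item An \emph{individual cost} $r(t,x,a)=r_0(t,x)+\sum_{y\ne x}r_y(t,x)a_y$, whose coefficients are bounded by $\eps$ and are measurable functions of $t$ and of the path of $\mu^n$ before $t$.
\end{enumerate}
Player $i$ minimizes
\begin{equation}\label{cost}
\E\Big[\int_0^T\big(L(X^i_t,a^i_t)+f(X^i_t,\mu^n_t)+r(t,X^i_t,a^i_t)\big)dt+g(X^i_T,\mu^n_T)+\Xi\Big].
\end{equation}
With $\Xi=0$ and $r=0$ this is the game of \cite{GMS,BC}, with separated costs and bounded rates. There the costs depend on the empirical measure of the other players. That convention only adds errors $O(1/n)$ to the estimates below.

\subsection{The HJB equation}
For a function $\phi(t,h)$ put $D^j_y\phi(t,h)=\phi(t,h\oplus(t,j,y))-\phi(t,h)$, where $\oplus$ appends a jump, and $D^j\phi=(D^j_y\phi)_{y\ne x_j}$. Given a profile $a$, let
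$$\calL\phi=\partial_t\phi+\sum_{j}a^j\cdot D^j\phi .$$
If $\phi$ is bounded and uniformly Lipschitz in $t$, then $\phi-\int\calL\phi\,dt$ is a martingale along the play. The equilibrium equations are
\begin{equation}\label{HJB}
\begin{cases}
\calL V^i+L(x_i,a^i)+f(x_i,\mu)+r(t,x_i,a^i)=0,\\
a^i=a^*\big(x_i,\,D^iV^i+(r_y(t,x_i))_{y\ne x_i}\big),\\
V^i(T,h)=g(x_i,\mu)+\Xi .
\end{cases}
\end{equation}
This is a backward equation driven by a point process, written as a family of ordinary differential equations as in \cite{CFJ}.

\begin{lemma}\label{L21}
For every perturbation, \eqref{HJB} has a unique bounded solution. The function $V^i$ depends on $i$ and $h$ only through $x_i$ and the path of $\mu$. The profile $a$ is a Nash equilibrium, and every Nash equilibrium agrees with it $dt\times d\PP$-a.e.
\end{lemma}
\pf In integral form, \eqref{HJB} is a fixed point problem for bounded measurable functions, with a right-hand side that is locally Lipschitz in the supremum norm. A bounded solution on $[t,T]$ is the expected cost under $a$, and so is bounded by $M+C$. Picard iteration on consecutive short intervals gives existence and uniqueness. The iteration preserves the stated symmetry. The martingale property and the definition of $a^*$ show that no deviation lowers \eqref{cost}.

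Conversely, let $\tilde a$ be a Nash equilibrium and let $\tilde V^i$ solve the HJB equation of player $i$ against $(\tilde a^j)_{j\ne i}$. By verification and strong convexity, $\tilde a^i$ is the minimizer associated with $\tilde V^i$, almost everywhere. The rates lie in $[\kappa,\bar\kappa]$, so the null sets are those of Lebesgue measure on the jump times, whatever the profile. Thus $(\tilde V^i)$ solves \eqref{HJB} almost everywhere. The same contraction estimate, in the essential supremum norm, gives $\tilde V=V$ and $\tilde a=a$ almost everywhere.\qed

From now on $\mu^n$ denotes the empirical measure under this equilibrium.

\subsection{Weak equilibria of the MFG}
For $m,u\in\R^d$ set
$$b(m,u)=\sum_x m(x)\sum_{y\ne x}a^*_y(x,\Delta_xu)\,e_{xy},\qquad F_x(m,u)=H(x,\Delta_xu)+f(x,m).$$

\begin{definition}
A \emph{weak equilibrium} is a pair of adapted processes $(m,u)$ on a filtered probability space satisfying the usual conditions, with $m$ continuous and $\calP([d])$-valued and $u$ bounded, c\`adl\`ag and $\R^d$-valued, such that
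\begin{equation}\label{MFG}
m_t=m_0+\int_0^tb(m_s,u_s)ds,\qquad u_t=\E\Big[g(\cdot,m_T)+\int_t^TF(m_s,u_s)ds\,\Big|\,\calF_t\Big].
\end{equation}
We denote by $\calW$ the set of laws of $m$.
\end{definition}
This is the finite state counterpart of the notion in \cite{La20}. The process $u$ is the value of a player who takes the random flow $m$ as given, and $m$ is the flow produced by the optimal rates. Gr\"onwall's inequality gives $|u|\le C$. Deterministic solutions are the usual MFG equilibria. In general a weak equilibrium need not be a mixture of these; see Remark \ref{R41}. A common cost $\Xi(m)$ adds a constant to the problem of the representative player, so it has no effect on the equilibria.

A \emph{feasible flow} is a solution of $\dot m_t=\sum_x m_t(x)\sum_{y\ne x}\alpha_y(t,x)e_{xy}$ starting from $m_0$, for a deterministic measurable $\alpha(t,x)\in\calA_x$.

\subsection{Main results}
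Let $M_n\ge1$ and $\eps_n\in[0,1]$ be given sequences, and set
$$\eta_n=\eps_n+\frac{M_n}{\sqrt n}.$$

\begin{theorem}\label{T1}
If $\eta_n\to0$, then for any perturbations of sizes $(M_n,\eps_n)$ the laws of $\mu^n$ are tight and all their limit points belong to $\calW$.
\end{theorem}

\begin{theorem}\label{T2}
There is a constant $C_0$ with the following property. Suppose that $M_n\to\infty$ and $M_n\eta_n\ge C_0$. For every weak equilibrium $(m,u)$ and all large $n$ there are a perturbation of size $(M_n,\eps_n)$ and a coupling of $\mu^n$ with $m$ such that
$$\PP\Big(\sup_{t\le T}|\mu^n_t-m_t|>C\big(M_n^{-1}+n^{-1/4}\big)\Big)\le Cn^{-1/2}.$$
\end{theorem}

\begin{corollary}
The set of limit laws of $\mu^n$, over all perturbations of sizes $(M_n,\eps_n)$, equals $\calW$ in each of the following cases:
\begin{enumerate}[label=(\roman*)]
\item $\eps_n=0$ and $\sqrt{C_0}\,n^{1/4}\le M_n=o(\sqrt n)$;
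\item $M_n\to\infty$, $M_n=o(\sqrt n)$ and $\eps_n=C_0/M_n$ for large $n$.
\end{enumerate}
\end{corollary}

\begin{theorem}\label{T3}
(i) If $M_n/\sqrt n\to\infty$, then every feasible flow is the limit of $\mu^n$ for some perturbations of sizes $(M_n,0)$.

(ii) There is a two-state game with a deterministic MFG equilibrium $m$ for which the following holds. If $M_n^{q_0}\eta_n\to0$ for some $q_0>1$, then for any perturbations of sizes $(M_n,\eps_n)$ no subsequence of $\mu^n$ converges in law to $m$.
\end{theorem}
The hypothesis of (ii) holds if $M_n$ is bounded and $\eps_n\to0$. It also holds if $\eps_n=0$ and $M_n\le n^\alpha$ with $\alpha<1/4$.

\subsection{Identification of the limit points}
Fix a perturbation of size $(M,\eps)$ and put $\eta=\eps+M/\sqrt n$. For the equilibrium profile, define $W(t,h)\in\R$ and $u^n(t,h)\in\R^d$ by
\begin{equation}\label{ghost}
\calL W=0,\quad W(T,\cdot)=\Xi,\qquad \calL u^n+F(\mu,u^n)=0,\quad u^n(T,\cdot)=g(\cdot,\mu).
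\end{equation}
Both depend only on the path of $\mu$, and $|W|\le M$, $|u^n|\le C$. Set $Y^i=V^i-W-u^n(x_i)$. Then
\begin{equation}\label{incent}
D^i_yV^i=u^n(y)-u^n(x_i)+D^i_yW+(D^i_yu^n)(y)+D^i_yY^i .
\end{equation}

\begin{proposition}\label{P21}
For every $(t,h)$ we have $\frac1n\sum_i|Y^i(t,h)|^2\le C\eta^2$. Moreover, under $\PP_{t,h}$,
\begin{equation}\label{approx}
\mu^n_s=\mu^n_t+\int_t^s\big(b(\mu^n_v,u^n_v)+\mathcal E_v\big)dv+N_s,\qquad \E_{t,h}\Big[\int_t^T|\mathcal E_s|^2ds+\sup_s|N_s|^2\Big]\le C\eta^2 .
\end{equation}
\end{proposition}
\pf Let $\rho^i=|D^iW|+|D^iu^n|+\eps$ and $\bar a^i=a^*(x_i,\Delta_{x_i}u^n)$. By \eqref{incent},
\begin{equation}\label{abar}
|a^i-\bar a^i|\le C(|D^iY^i|+\rho^i).
\end{equation}
From \eqref{HJB} and \eqref{ghost},
\begin{align*}
\calL Y^i={}&-\big[L(x_i,a^i)+a^i\cdot\Delta_{x_i}u^n-H(x_i,\Delta_{x_i}u^n)\big]-r(t,x_i,a^i)\\
&-\sum_{y\ne x_i}a^i_y\big[(D^i_yu^n)(y)-(D^i_yu^n)(x_i)\big].
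\end{align*}
The first bracket is $O(|a^i-\bar a^i|)$. Hence $|\calL Y^i|\le C(|D^iY^i|+\rho^i)$, and
$$\calL|Y^i|^2\ge2Y^i\calL Y^i+\kappa|D^iY^i|^2\ge\tfrac\kappa2|D^iY^i|^2-C|Y^i|^2-C|\rho^i|^2 .$$
Since $Y^i(T,\cdot)=0$, Gr\"onwall's inequality gives
$$|Y^i(t,h)|^2+\E_{t,h}\int_t^T|D^iY^i|^2ds\le C\,\E_{t,h}\int_t^T|\rho^i|^2ds .$$
The martingales $W$ and $u^n+\int F\,ds$ are bounded by $CM$. Their quadratic variations therefore give $\sum_i\E_{t,h}\int(|D^iW|^2+|D^iu^n|^2)ds\le CM^2$. Averaging over $i$ proves the first claim. With \eqref{abar}, it also shows that $\frac1n\sum_i\E_{t,h}\int|a^i-\bar a^i|^2ds\le C\eta^2$. This bounds $\mathcal E$ in \eqref{approx}. The martingale part $N$ of $\mu^n$ satisfies $\E_{t,h}\sup|N|^2\le C/n$.\qed

\noindent{\bf Proof of Theorem \ref{T1}.}
By \eqref{approx}, $\mu^n$ is tight and its limits are continuous. Each $u^n$ is a bounded martingale plus a Lipschitz process, so
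$$\E\int_0^T\!\!\int_0^T\frac{|u^n_t-u^n_s|^2}{|t-s|^{3/2}}\,ds\,dt\le C .$$
By the compact embedding of $H^{1/4}$ in $L^2$, the sequence $u^n$ is tight in $L^2([0,T];\R^d)$. Let $(m,u)$ be a limit point of $(\mu^n,u^n)$. The first equation of \eqref{MFG} follows from \eqref{approx}.

Put $U_t=g(\cdot,m_T)+\int_t^TF(m_s,u_s)ds$. Let $s\le t\le t'$, and let $\Psi$ be a bounded continuous function of the restriction of $(m,u)$ to $[0,s]$. The identity
$$\E\Big[\Psi\int_t^{t'}(u_v-U_v)dv\Big]=0$$
holds before the limit by \eqref{ghost}, and it passes to the limit. Let $(\calF_t)$ be the usual augmentation of the filtration generated by these restrictions. Take for $u_t$ the left derivative of $\int_0^tu_s\,ds$. Letting $s\uparrow t$ gives $u_t=\E[U_t|\calF_{t-}]$ for almost every $t$. A martingale has at most countably many fixed times of discontinuity, so $u_t=\E[U_t|\calF_t]$ for almost every $t$. Replacing $u$ by a c\`adl\`ag version of the right-hand side gives \eqref{MFG}.\qed

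\section{Selecting a given weak equilibrium}\label{S3}
Fix a weak equilibrium $(m,u)$. We give one construction with two variants.
\begin{itemize}
\item[(A)] $M=C_*n^{1/4}$, and there is no individual cost.
\item[(B)] $M\le C_*n^{1/4}$ and $M\to\infty$, and the individual cost has size $O(1/M)$.
\end{itemize}
It involves constants $A\ge1$, $\ell\in\mathbb N$, $B$ and $C_*$, which will be chosen in this order and depend only on the data. Until they are chosen, $C$ does not depend on them. We take $n$ large, and then a time step $\tau$ that is small in terms of $n$.

Label the states so that $m_0(1)\le1/2$. Then $1-m_t(1)\ge2c_*$ for all $t$, where $c_*=e^{-\bar\kappa T}/4$. Put
$$K=\lfloor\kappa c_*Tn\rfloor,\qquad\theta=T/K .$$

\subsection{Sampling the equilibrium}
We first replace $(m,u)$ by a process on a finite tree. The error bounds must hold on every branch, and for this reason we sample at random times.

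\begin{lemma}\label{L31}
On an extension of the probability space there are finite $\sigma$-fields $\calG_0\subset\dots\subset\calG_K$, with $\calG_0$ trivial, and adapted $\R^d$-valued variables $m^k,u^k$ such that, almost surely,
\begin{gather*}
|m^k-m_{k\theta}|\le C\theta,\qquad|u^k|\le C,\qquad u^K=g(\cdot,m^K),\\
\E[m^{k+1}-m^k|\calG_k]=\theta\, b(m^k,u^k)+O(\theta^2),\qquad\E[u^{k+1}-u^k|\calG_k]=-\theta F(m^k,u^k)+O(\theta^2).
\end{gather*}
\end{lemma}
\pf Let $T_k$ be uniform on $((k-1)\theta,k\theta]$, with $T_1,\dots,T_K$ independent of each other and of the original space. Round $(m_{T_k},u_{T_k})$ to a point $(\tilde m^k,\tilde u^k)$ of $\theta\mathbb Z^{2d}$, and put $(\tilde m^0,\tilde u^0)=(m_0,\E u_0)$. Let $\calG_k$ be generated by these variables up to index $k$. Define
$$m^k=\E\Big[\tilde m^K-\theta\sum_{j=k}^{K-1}b(\tilde m^j,\tilde u^j)\Big|\calG_k\Big],\qquad u^k=\E\Big[g(\cdot,\tilde m^K)+\theta\sum_{j=k}^{K-1}F(\tilde m^j,\tilde u^j)\Big|\calG_k\Big].$$
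For $j>k$ and $\phi\in\{b,F\}$, the variables $\theta\phi(m_{T_j},u_{T_j})$ and $\int_{(j-1)\theta}^{j\theta}\phi(m_s,u_s)ds$ have the same conditional expectation given $\calG_k$. Rounding, and shifting the index by one, change the sums by $O(\theta)$. So \eqref{MFG}, applied at time $T_k$, gives $m^k=\tilde m^k+O(\theta)$ and $u^k=\tilde u^k+O(\theta)$. The conditional means of the increments equal $\theta b(\tilde m^k,\tilde u^k)$ and $-\theta F(\tilde m^k,\tilde u^k)$, and the lemma follows.\qed

\subsection{The common cost}
We build the cost in a discrete-time game with at most one jump per step. Each jump into state $1$ carries a mark, which may reveal the next level of the tree of Lemma \ref{L31}. In continuous time the mark will be the position of the jump within its step.

\begin{construction}\label{C31}\rm
Fix an initial empirical measure $\mu_0$ with $|\mu_0-m_0|\le1/M$. Let $\tau=T/J$, where $J$ is a multiple of $\ell$. A node $\pi$ of depth $j\le J$ carries the time $t=j\tau$, an empirical measure $\mu$, an index $k\le K$ and an atom of $\calG_k$. Write $\hat m,\hat u$ for the values of $m^k,u^k$ on this atom, and put $\hat a(x)=a^*(x,\Delta_x\hat u)$. The root carries $\mu_0$ and $k=0$.

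A node of depth less than $J$ has an \emph{idle} child $\pi^\emptyset$, with the same measure and atom. For each $x$ with $\mu(x)>0$ and each $y\ne x$, it has children of \emph{type} $(x,y)$, with measure $\mu+e_{xy}/n$. They are indexed by marks $\omega$, with weights $w(\omega)$ that sum to one.
\begin{itemize}
\item If $y\ne1$, there is one mark and the atom does not change.
\item If $y=1$, one mark has weight $1-q$ and keeps the atom. For each atom $E$ of $\calG_{k+1}$ inside the current one, a mark of weight $q\,\PP(E|\calG_k)$ replaces the atom by $E$. We call this an \emph{update}. Here $q=0$ if $k=K$, and otherwise
$$q=\min\Big\{1,\Big(\theta n\sum_{x\ne1}\mu(x)\hat a_1(x)\Big)^{-1}\Big\}.$$
\end{itemize}
We write $\pi^{xy}$ for any child of type $(x,y)$, and set $\pi^{xy}=\pi^\emptyset$ if $\mu(x)=0$.

Rates $a(\pi,x)\in\calA_x$ define a Markov chain $(\pi_j)$. It moves to the child of type $(x,y)$ and mark $\omega$ with probability $\tau n\mu(x)a_y(\pi,x)w(\omega)$, and otherwise to the idle child. An update has probability $\tau\lambda$, where $\lambda=qn\sum_{x\ne1}\mu(x)a_1(\pi,x)$.

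We also follow a tagged player with state $X_j$. If $\mu(X_j)>0$, a jump of type $(X_j,y)$ is made by this player with probability $1/(n\mu(X_j))$. If $\mu(X_j)=0$, the player moves to $y$ with probability $\tau a_y(\pi,X_j)$, during an idle step. Tagging does not affect the law of $(\pi_j)$. Let $R(\pi,x)$ be the expected remaining cost of the tagged player, who pays $\tau(L+f)$ per step and $g$ at the end. Then $|R|\le C$.
\end{construction}

\begin{construction}\label{C32}\rm
Let $\delta(t)=(B/M)e^{\ell t/T}$, and let \emph{switches} $\chi'(\pi),\chi''(\pi)\in[0,1]$ be given. We define $a$ and $R$ together by backward induction. Put $\bar R(\pi,x)=R(\pi,x)-R(\pi,1)$ and
$$\nu_{xy}=\bar R(\pi^{xy},y)-\bar R(\pi^\emptyset,x),\qquad\gamma_{xy}=\hat u(y)-\hat u(x)-\nu_{xy}.$$
Since $\bar R(\cdot,1)=0$, these numbers do not depend on the mark. Let $\gamma'_{xy}$ be $\gamma_{xy}$ truncated to $[-\delta(t),\delta(t)]$, and let $\gamma''_{xy}=\gamma_{xy}-\gamma'_{xy}$. Set
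\begin{equation}\label{rates}
a(\pi,x)=a^*\big(x,(\nu_{xy}+\chi'\gamma'_{xy}+\chi''\gamma''_{xy})_{y\ne x}\big).
\end{equation}

The \emph{account} of an array $(\beta_{xy}(\pi))$ is the martingale that starts at zero and has the following increments: $\beta_{xy}$ on a step of type $(x,y)$ and $0$ on an idle step, minus the conditional mean. Let $W''$ be the account of $\chi''\gamma''$. Cut $[0,T]$ into $\ell$ equal blocks. Let $W'_l$ be the account of the array that equals $\chi'\gamma'$ in block $l$ and vanishes elsewhere. Let $\Gamma$ be the martingale part of $R(\pi_j,1)$, started at zero.

Put $M''=M/8$, $M'=M/(8\ell)$ and $\chi(s)=\min\{1,(2-|s|)_+\}$. In variant (A) we require
\begin{equation}\label{switch}
\chi''(\pi)=\chi\big(W''(\pi)/M''\big),\qquad\chi'(\pi)=\chi\big(W'_l(\pi)/M'\big),
\end{equation}
where $l$ is the block that contains the step leaving $\pi$. We set $r=0$ and $W=W''+\sum_lW'_l-\Gamma$. In variant (B) we require only the first equation of \eqref{switch}, and set
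$$\chi'\equiv1,\qquad W=W''-\Gamma,\qquad r(\pi,x,\alpha)=\sum_{y\ne x}\gamma'_{xy}\big(\alpha_y-a_y(\pi,x)\big).$$
In both variants, $\Xi$ is the value of $W$ at the leaves, and $V(\pi,x)=R(\pi,x)+W(\pi)$.
\end{construction}

The accounts $W'_l$ pay for small corrections of the incentives, and a new one is opened in each block. The account $W''$ pays for large corrections. The term $\Gamma$ removes any incentive to influence the marks.

\begin{lemma}\label{L32}
Switches with the required properties exist. For them, $|\Xi|\le M$ and the coefficients of $r$ are bounded by $C\delta(T)$. At the leaves $V=g+\Xi$. At every other node, for every $x$ with $\mu(x)>0$ and every mark,
\begin{align}
V(\pi,x)&=\tau\big(L(x,a)+f(x,\mu)+r(\pi,x,a)\big)+\E\big[V(\pi_{j+1},X_{j+1})\,\big|\,\pi_j=\pi,\ X_j=x\big],\label{D1}\\
a(\pi,x)&=a^*\big(x,(V(\pi^{xy},y)-V(\pi^\emptyset,x)+r_y(\pi,x))_{y\ne x}\big).\label{D2}
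\end{align}
\end{lemma}
\pf The tree is finite, and the right-hand sides of \eqref{switch} are continuous functions of the switches. Brouwer's theorem gives a solution. The accounts have increments bounded by $C$. By \eqref{switch}, $W''$ stops once $|W''|\ge2M''$, and in variant (A) each $W'_l$ stops once $|W'_l|\ge2M'$.

The tagged player moves with probability $O(\tau)$ in one step, so $\E[R(\pi_{j+1},1)|\pi_j]-R(\pi_j,1)=O(\tau)$. Hence $|\Gamma|\le C$, and $|\Xi|\le M/2+C\ell\le M$.

Equation \eqref{D1} holds for $R$, because $r$ vanishes at $a(\pi,x)$. It holds for $V$ because $W$ is a martingale. Finally, $\Gamma(\pi^{xy})-\Gamma(\pi^\emptyset)=R(\pi^{xy},1)-R(\pi^\emptyset,1)$. So the argument of $a^*$ in \eqref{D2} equals the one in \eqref{rates}.\qed

\subsection{Estimates along the chain}
Fix the switches given by Lemma \ref{L32}. Let $S$ be the martingale part of the vector $(n\mu,k,\hat m/\theta)$ along the chain, started at zero. The rates do not depend on the mark, so an update draws the next atom from its conditional law. By Lemma \ref{L31}, the increments of $S$ are bounded by $C$, and they are $O(n\tau)$ on idle steps. Define the failure time
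$$\sigma=\min\big\{j:\ |W''(\pi_j)|\ge M''\ \text{ or }\ \max_\iota|S^\iota(\pi_j)|\ge An/M\big\},$$
where $\iota$ runs over the coordinates of $S$ and $\min\emptyset=\infty$. Let $p(\pi)=\PP(\sigma\le J\,|\,\pi)$. Put
$$\alpha(\pi)=\max_x|a(\pi,x)-\hat a(x)|,\qquad I_j=\tau\sum_{i<j}\alpha(\pi_i),\qquad\mathrm{dev}=|\mu-\hat m|+|t-k\theta| .$$
Before $\sigma$ we have $\chi''=1$, so the argument of $a^*$ in \eqref{rates} is $\Delta_x\hat u-(1-\chi')\gamma'_{x\cdot}$. Therefore
\begin{equation}\label{alpha}
\alpha(\pi_j)\le C\delta(j\tau)\,\mathbf 1_{\{\chi'(\pi_j)<1\}},\qquad j<\sigma\wedge J .
\end{equation}

\begin{lemma}\label{L33}
For $j\le J$ with $j<\sigma$,
$$\mathrm{dev}(\pi_j)+\tau\sum_{i<j}|1-\theta\lambda(\pi_i)|\le C\big(A/M+I_j\big).$$
\end{lemma}
\pf By \eqref{alpha}, the right-hand side tends to zero as $n\to\infty$. Arguing by induction on $j$, we may assume that $1-\mu(1)\ge c_*$ at all earlier nodes. At those nodes $\theta n\sum_{x\ne1}\mu(x)\hat a_1(x)\ge1$, and so $|1-\theta\lambda|\le\alpha/\kappa$ as long as $k<K$.

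Since $\theta\le C/n$ and $j<\sigma$, we have
$$k\theta-t=\tau\sum_{i<j}(\theta\lambda(\pi_i)-1)+O(A/M).$$
This bounds $|t-k\theta|$ and the sum in the statement until $k$ reaches $K$. If this happens at time $t'$, then $T-t'=|t'-K\theta|\le C(A/M+I_j)$, so both bounds persist afterwards.

By Lemma \ref{L31} and the bound on $S$,
\begin{align*}
\mu(\pi_j)&=m_0+\tau\sum_{i<j}b(\mu,\hat u)(\pi_i)+O(A/M+I_j),\\
\hat m(\pi_j)&=m_0+\tau\sum_{i<j}\theta\lambda(\pi_i)\,b(\hat m,\hat u)(\pi_i)+O(A/M).
\end{align*}
Subtracting and applying Gr\"onwall's inequality completes the proof.\qed

The next lemma says that the corrections remain small unless failure is likely.

\begin{lemma}\label{L34}
There is a constant $C_1$, depending only on the data, with the following property. For every $A$ we can choose $\ell$, $B$ and $C_*$ so that, at every node,
$$\max_x|R(\pi,x)-\hat u(x)|\le\tfrac18\delta(t)+C_1p(\pi).$$
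\end{lemma}
\pf Let $C_1$ bound $|R-\hat u|$ on the whole tree. This settles the nodes where failure has already occurred.

At any other node, start the tagged player from $x$ and stop at $\rho=\sigma\wedge J$. By Lemma \ref{L31}, the conditional mean of the increment of $\hat u(X_j)$ is
$$\tau\big(a\cdot\Delta_{X_j}\hat u-\theta\lambda F_{X_j}(\hat m,\hat u)+O(\theta)\big).$$
Here we used that an update caused by the tagged player also changes $\hat u$ by $O(\theta)$ on average over the marks. Add the running cost $\tau(L(X_j,a)+f(X_j,\mu))$. Since $L(X_j,a)+a\cdot\Delta_{X_j}\hat u-H(X_j,\Delta_{X_j}\hat u)=O(\alpha)$, the sum is
$$\tau\,O\big(\alpha+\mathrm{dev}+|1-\theta\lambda|+\theta\big).$$
At a leaf reached without failure, Lemma \ref{L31} gives $g(\cdot,\mu)-\hat u=O(\mathrm{dev}+\theta)$. Summing up to $\rho$ and using Lemma \ref{L33}, we get
\begin{equation}\label{Rest}
|R(\pi,x)-\hat u(x)|\le C\big(A/M+\E[I_\rho|\pi]\big)+C_1p(\pi).
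\end{equation}

In variant (B), $I_\rho=0$ by \eqref{alpha}. In variant (A), the steps up to the end of the current block contribute at most $C\int_0^{t+T/\ell}\delta(s)ds\le C\delta(t)/\ell$ to $I_\rho$. The account of any later block starts from zero and has conditional variance at most $Cn\delta(T)^2$. By Kolmogorov's inequality, $\chi'$ drops below one in that block with conditional probability at most $Cn\delta(T)^2/M'^2$. Hence
$$\E[I_\rho|\pi]\le\frac{C\delta(t)}{\ell}+C\delta(T)\frac{n\delta(T)^2}{M'^2}\le C\delta(t)\Big(\frac1\ell+\ell^2B^2e^{3\ell}\frac n{M^4}\Big).$$
Also $A/M\le(A/B)\delta(t)$, and $n/M^4=C_*^{-4}$ in variant (A). In \eqref{Rest}, choose $\ell$, then $B$, then $C_*$ large enough.\qed

\begin{lemma}\label{L35}
For a constant $A$ depending only on the data, $\PP(\sigma\le J)\le Ce^{-n/M^2}$.
\end{lemma}
\pf The children that enter the definition of $\gamma$ carry the same $\hat u$ as $\pi$. Lemma \ref{L34} therefore gives $|\gamma_{xy}|\le\delta(t)+4C_1\max p(\pi')$, where the maximum is over the children $\pi'$ of $\pi$. Consequently
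\begin{equation}\label{gap2}
\gamma^*:=\max_{x,y}|\gamma''_{xy}|\le4C_1\max_{\pi'}p(\pi').
\end{equation}
Let $\beta$ be a constant to be chosen, and put $A=\beta T+1$. Define $v=W''/M''$, $\psi(v)=(2|v|-1)_+$ and
$$\Theta=\sum_{\iota,\pm}\exp\Big(\pm\frac{S^\iota}M-\frac{An}{M^2}+\frac{\beta n(T-t)}{M^2}\Big),\qquad\Phi=\sqrt{\psi(v)^2+\Theta^2}.$$
We show by backward induction that $p\le\Phi$ at all nodes up to and including the first failure. At a first failure $\Phi\ge1$, and at the other leaves $p=0$.

Let $\pi$ be a node before failure whose children satisfy the claim. Denote one-step increments by $\Delta$. A step that is not idle has probability at most $Cn\tau$. So, for $\beta$ large and $\tau$ small,
\begin{equation}\label{Theta}
\E\Delta\Theta\le-\frac{\beta n\tau}{2M^2}\Theta,\qquad|\Delta\Theta|\le\frac CM\Theta,\qquad\E|\Delta\Theta|^2\le\frac{Cn\tau}{M^2}\Theta^2 .
\end{equation}
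We also have $|\Delta v|\le C\gamma^*/M$, and hence $\Phi(\pi')\le2\Phi(\pi)+C\gamma^*/M$ for every child. By \eqref{gap2} and the induction hypothesis, $\gamma^*\le C\Phi(\pi)+C\gamma^*/M$. Since $M$ is large, $\gamma^*\le C\Phi(\pi)$. Thus
\begin{equation}\label{vinc}
\E\Delta v=0,\qquad|\Delta v|\le\frac CM\Phi,\qquad\E|\Delta v|^2\le\frac{Cn\tau}{M^2}\Phi^2 .
\end{equation}

As a function of $(v,\Theta)$ with $\Theta>0$, $\Phi$ has a locally Lipschitz gradient, and $\partial_\Theta\Phi=\Theta/\Phi$. Its Hessian vanishes for $|v|<1/2$. For $|v|>1/2$, its Hessian in the direction $(\Delta v,\Delta\Theta)$ equals
$$\frac{(\Theta\psi'\Delta v-\psi\Delta\Theta)^2}{\Phi^3}\le\frac{8\Theta^2|\Delta v|^2}{\Phi^3}+\frac{2|\Delta\Theta|^2}{\Phi}.$$
By \eqref{Theta} and \eqref{vinc}, $\Theta$ and $\Phi$ change by at most a factor two along the segment from $\pi$ to a child. Taylor's formula gives
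$$\E\Delta\Phi\le\frac{n\tau}{M^2}\,\frac{\Theta^2}{\Phi}\Big(C-\frac\beta2\Big).$$
This constant $C$ depends only on $C_1$ and the data, so we can fix $\beta\ge2C$. Then $p(\pi)=\E p(\pi')\le\E\Phi(\pi')\le\Phi(\pi)$, which closes the induction. At the root, $\Phi=\Theta\le Ce^{-n/M^2}$.\qed

\subsection{Proofs of Theorem \ref{T2} and Theorem \ref{T3}(i)}
\noindent{\bf Proof of Theorem \ref{T2}.}
The constants $A,\ell,B,C_*$ are now fixed. In variant (B) the coefficients of $r$ are bounded by $C_2/M$, for a constant $C_2$. Put $C_0=C_*^2+C_2$. If $M_n\ge C_*n^{1/4}$, use variant (A). Otherwise $M_n\eps_n\ge C_0-M_n^2/\sqrt n\ge C_2$, and we use variant (B) with $M=M_n$. In both cases $M\le C_*n^{1/4}$ and $1/M\le C(M_n^{-1}+n^{-1/4})$.

The event $|\mu^n_0-m_0|>1/M$ has probability at most $CM^2/n\le Cn^{-1/2}$. On it we use the zero perturbation. For each of the other initial measures, Lemmas \ref{L32} and \ref{LA} give a perturbation of the continuous-time game. Its equilibrium can be coupled with the chain $(\pi_j)$, outside an event of probability $C_n\tau$. Choose $\tau$ so that $C_n\tau\le1/n$.

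Each update draws the next atom from its conditional law. We can therefore draw $(m,u)$ from its conditional law given the last atom visited, and the result has the correct unconditional law. On $\{\sigma>J\}$, Lemmas \ref{L31} and \ref{L33} and \eqref{alpha} give $|\mu(\pi_j)-m_{j\tau}|\le C/M$ for all $j$. Lemma \ref{L35} bounds the probability of the complement by $Ce^{-c\sqrt n}$.\qed

\noindent{\bf Proof of Theorem \ref{T3}(i).}
Let $\alpha(t,x)$ generate the flow, and let $\alpha_j(x)$ be its average over step $j$. Use Constructions \ref{C31} and \ref{C32}, variant (A), for every initial measure, with the following changes. Take $M=M_n$, $\ell=1$ and $\delta\equiv0$, allow no updates, and replace $\Delta_x\hat u$ by $-\nabla_aL(x,\alpha_j(x))$. Lemma \ref{L32} and its proof are unchanged.

As long as $|W''|\le M''$, the rates are $a^*(x,-\nabla_aL(x,\alpha_j(x)))=\alpha_j(x)$. The martingale $W''$ has variance at most $Cn$. So it leaves $[-M'',M'']$ with probability at most $Cn/M_n^2\to0$. Choose $\tau\to0$ so that $C_n\tau\to0$ in Lemma \ref{LA}. The martingale part of $\mu$ is $O(n^{-1/2})$ in $L^2$, and the step functions $\alpha_j$ converge to $\alpha$ in $L^1$. Gr\"onwall's inequality shows that $\mu^n$ converges to the given flow.\qed

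\section{A game in which the common cost must be large}\label{S4}
In this section we prove Theorem \ref{T3}(ii).

\begin{example}\label{E41}\rm
Take $d=2$, $T=1$, $m_0=(\frac12,\frac12)$ and rates in $[1,3]$. Let $L(x,a)=(a-2)^2/2$ and $f=0$. With $\xi=m(2)-\frac12$, let
$$g(1,m)=0,\qquad g(2,m)=-G(\xi),\qquad G(\xi)=\min\Big\{\frac{8\,\xi_+}{1-e^{-4}},\ \frac12\Big\}.$$
Then $a^*(x,p)$ is the projection of $2-p$ on $[1,3]$, and $H(x,p)=2p-p^2/2$ for $|p|\le1$. With $z=u(1)-u(2)$, the system \eqref{MFG} reduces to
\begin{equation}\label{two}
\dot\xi_t=z_t-4\xi_t,\qquad z_t=e^{-4(1-t)}\E[G(\xi_1)|\calF_t].
\end{equation}
In particular the constant flow $\xi\equiv0$ is an equilibrium.
\end{example}

\begin{remark}\label{R41}\rm
Replace $G$ by its odd extension from $\xi\ge0$. Then \eqref{two} has a solution that rests at $\xi=0$ until time $1/4$, and afterwards has $z_t=\pm\frac12e^{-4(1-t)}$ according to a fair coin. For a deterministic solution, $e^{4t}\xi_t$ is constant or strictly monotone. So this weak equilibrium is not a mixture of deterministic ones. Theorem \ref{T2} applies to it nevertheless.
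\end{remark}

Fix a perturbation of size $(M,\eps)=(M_n,\eps_n)$ in Example \ref{E41}, and let $\eta=\eta_n$. Let $\xi=\mu(2)-\frac12$ and $z=u^n(1)-u^n(2)$, with $u^n$ from \eqref{ghost}. The second equation of \eqref{two} holds for this $z$, so $0\le z\le\frac12$. Put
$$\zeta=e^{4t}\xi,\qquad Z=e^{-4t}z,\qquad\Lambda(t)=\int_{1/2}^te^{8s}ds,\qquad c_0=\tfrac12e^{-4},$$
and, for $t>1/2$,
$$\varphi(t,\zeta)=\min\{\zeta_+/\Lambda(t),\,c_0\}.$$
Then $Z$ is a nonnegative martingale with $Z_1=\varphi(1,\zeta_1)$. By \eqref{approx}, under $\PP_{t,h}$,
\begin{equation}\label{zeta}
\zeta_s=\zeta_t+\int_t^s(e^{8v}Z_v+\mathcal E_v)dv+N_s,
\end{equation}
with new processes $\mathcal E$ and $N$ that obey the same bounds.

The proof has two steps. First, $Z$ develops a steep front just to the right of $\zeta=0$ as $t$ decreases to $1/2$. Second, as $t$ decreases further the front moves left at a speed of order nearly $1/M$, whatever the perturbation.

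\begin{lemma}\label{L41}
For all $t\in(1/2,1]$ and all histories,
$$Z\ge\varphi(t,\zeta)-\frac{C\eta}{\Lambda(t)}\Big(1+\log\frac{\Lambda(1)}{\Lambda(t)}\Big).$$
Moreover, there is $c_2>0$ such that, for small $\eta$ and all $t\in[0,1]$, we have $Z\ge c_2$ whenever $\xi\ge1/4$.
\end{lemma}
\pf Away from its two kinks, $\varphi$ solves $\partial_t\varphi+\Lambda'\varphi\,\partial_\zeta\varphi=0$, and $0\le\partial_\zeta\varphi\le1/\Lambda$. Along each kink $\varphi$ is constant. So for the absolutely continuous process $\tilde\zeta=\zeta-N$ and almost every $s$,
$$\frac d{ds}\varphi(s,\tilde\zeta_s)\ge-\frac1{\Lambda(s)}\Big(\Lambda'(s)\big(\varphi(s,\tilde\zeta_s)-Z_s\big)_++|\mathcal E_s|\Big).$$
Let $e(t)$ be the supremum of $(\varphi-Z)_+$ over all times in $[t,1]$ and all histories. Then $(\varphi(s,\tilde\zeta_s)-Z_s)_+\le e(s)+|N_s|/\Lambda(s)$. Integrating and taking expectations gives
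$$e(t)\le\frac{C\eta}{\Lambda(t)}+\int_t^1\frac{\Lambda'(s)}{\Lambda(s)}e(s)\,ds .$$
Gr\"onwall's inequality proves the first claim. Since $Z\ge0$, \eqref{zeta} also gives $Z_t\ge\varphi(1,\zeta_t)-C\eta$, which proves the second.\qed

\noindent{\bf Proof of Theorem \ref{T3}(ii).}
Fix $q\in(1,2]$ with $q<q_0$. In this proof constants may depend on $q$. Let $\vartheta=q/q_0$, and define $t_1>1/2$ by $\Lambda(t_1)=\eta^\vartheta$. By Lemma \ref{L41}, for large $n$,
\begin{equation}\label{front}
Z(t_1,h)\ge c_0/2\quad\text{whenever }\zeta\ge\eta^\vartheta .
\end{equation}

{\bf The equilibrium rates.} Let $D^+$ and $D^-$ denote increments at jumps $1\to2$ and $2\to1$, and let $a^\pm$ be the corresponding equilibrium rates. The martingale
$$w=W+u^n(2)+\int_0^tF_2(\mu,u^n)\,ds$$
is bounded by $\bar M=M+C_3$, where we may take the constant $C_3$ as large as we wish.

Players in the same state have the same $Y^i$. So, if $|\xi|\le1/4$, Proposition \ref{P21} gives $Y^i=O(\eta)$ both before and after a jump. By \eqref{incent}, with $\Pi$ the projection on $[1,3]$,
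\begin{equation}\label{apm}
a^+=\Pi\big(2+z-D^+w+O(\eta)\big),\qquad a^-=\Pi\big(2-z-D^-w-D^-z+O(\eta)\big).
\end{equation}

{\bf The barrier.} Let $\psi(r)=r$ for $r\le2$ and $\psi(r)=3-e^{2-r}$ for $r\ge2$. Put $c_1=\frac1{16}\min\{c_0/2,c_2\}$. For a large constant $A_0$, set
$$A=A_0\bar M^{1+q},\qquad\varsigma=\frac{\bar M}{8A},\qquad\beta(t)=\eta^\vartheta+\frac An-\varsigma(t_1-t),$$
$$v=\frac w{\bar M}+\psi\Big(\frac nA(\zeta-\beta(t))\Big),\qquad\Psi=c_1v_+^q,\qquad U=\Psi-Z .$$
Note that $v\le4$ and $\Psi\le16c_1$. Since $\varsigma\ge cM^{-q}$ and $M^{q_0}\eta\to0$,
\begin{equation}\label{small}
\eta+\eta^\vartheta+A/n+n^{-1/2}=o(\varsigma).
\end{equation}
We claim that $U\le0$ on $[0,t_1]$.

At time $t_1$, $\Psi>0$ forces $\zeta>\eta^\vartheta$, so $U\le0$ by \eqref{front}. If $\xi\ge1/4$, then $U\le0$ by Lemma \ref{L41}. If $\xi\le-1/4$, then $\Psi=0$. It remains to study a point where $U>0$. There $|\xi|<1/4$ and $v>0$.

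Write $v^\pm=D^\pm v$, and let $\psi'$ be the derivative of $\psi$ at the current point. Then
$$D^\pm\psi=\pm e^{4t}\frac{\psi'}A\big(1+O(1/A)\big),\qquad D^\pm w=\bar M(v^\pm-D^\pm\psi).$$
The map $\Pi$ is increasing and $1$-Lipschitz, and $z+\bar M/(2A)\le1$. So \eqref{apm} yields
\begin{align*}
a^+&\ge2+z+\frac{\bar M\psi'}{2A}-\bar M|v^+|-C\eta,\\
a^-&\le2-z-\frac{\bar M\psi'}{2A}+\bar M|v^-|+|D^-z|+C\eta .
\end{align*}
Since $\calL w=0$,
$$\calL v=\frac{n\psi'}A\Big[e^{4t}\big(\mu(1)a^+-\mu(2)a^-\big)+4\zeta-\varsigma+O(1/A)\Big].$$
Now $2e^{4t}(\mu(1)-\mu(2))=-4\zeta$ and $e^{4t}z\ge Z=c_1v^q-U$. Also $|D^-z|\le C|v^-|+C|D^-U|$. Hence
\begin{equation}\label{Lv}
\calL v\ge\frac{n\psi'}A\Big[c_1v^q+\frac{\bar M\psi'}{2A}-C\bar M\big(|v^+|+|v^-|\big)-\varsigma-C\eta-\frac CA-U-C|D^-U|\Big].
\end{equation}

For $v>0$ and $s\in\R$, scaling shows that
$$(v+s)_+^q-v^q-qv^{q-1}s\ge c\,v^{q-1}\min\{s^2/v,|s|\}.$$
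Each type of jump has total rate at least $n/4$. Therefore
$$\calL\Psi\ge c_1qv^{q-1}\Big(\calL v+cn\sum_\pm\min\{|v^\pm|^2/v,|v^\pm|\}\Big).$$
If $A_0$ is large, then $\bar M/A$ is small, and for all $s$,
$$C\frac{\bar M\psi'}A|s|-c\min\{s^2/v,|s|\}\le C\,\frac{\psi'}A\,\frac{v\bar M^2}A .$$
Combining these with \eqref{Lv}, we find a constant $C_4\ge1$ such that
\begin{equation}\label{LPsi}
\calL\Psi\ge c_1qv^{q-1}\frac{n\psi'}A\Big[Q-\varsigma-C\eta-\frac CA-U-C|D^-U|\Big],\qquad Q=c_1v^q+\frac{\bar M\psi'}{2A}-\frac{C_4v\bar M^2}A .
\end{equation}

We check that $Q\ge\bar M/(4A)=2\varsigma$ when $A_0$ is large. Note that $\psi'<1$ forces $v\ge1$. If $v\le1/(4C_4\bar M)$, then $\psi'=1$ and the last term of $Q$ is at most $\bar M/(4A)$ in absolute value. If $v>1/(4C_4\bar M)$, then
$$\frac{C_4v\bar M^2}A=\frac{C_4}{A_0}\,v\bar M^{1-q}\le\frac{c_1}2v^q .$$
In this case either $\psi'=1$, or $c_1v^q/2\ge c_1/2\ge\bar M/(4A)$. The bound on $Q$ follows.

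Take $C_3$ so large that $C/A\le\varsigma/2$ in \eqref{LPsi}. By \eqref{small}, $C\eta\le\varsigma/2$ for large $n$. Since $\calL Z=0$, we conclude that
$$\calL U\ge-\frac{Cn}A\big(U+|D^-U|\big)\quad\text{on }\{U>0\}.$$

{\bf Comparison.} Let $e(t)$ be the supremum of $U_+$ over all times in $[t,t_1]$ and all histories. On $\{U>0\}$ we have $D^\pm U\le e(t)$, and
$$-\partial_tU\le n\mu(1)a^+D^+U+n\mu(2)a^-D^-U+\frac{Cn}A\big(U+|D^-U|\big)\le C_ne(t).$$
The last step uses $n\mu(2)a^-\ge n/4\ge Cn/A$ to absorb the negative part of $D^-U$. Integrating along each fixed history gives $e(t)\le C_n\int_t^{t_1}e(s)ds$. Hence $e\equiv0$, as claimed.

By \eqref{small}, $\beta(0)+2A/n\le-\varsigma/4$ for large $n$. So if $\xi_0\ge-\varsigma/4$, then $v\ge1$ and $Z_0\ge c_1$. This event has probability tending to one, because $n^{-1/2}=o(\varsigma)$. Therefore
$$\liminf_{n\to\infty}\E\,G\big(\mu^n_1(2)-\tfrac12\big)\ge e^4c_1>0 .$$
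Since $G$ is continuous and $G(0)=0$, no subsequence of $\mu^n$ converges to the constant flow.\qed

\appendix
\section{From the tree to continuous time}
Consider the tree of Construction \ref{C31}, and a path of $\mu^n$ that starts from $\mu_0$ and has at most one jump in each cell $(j\tau,(j+1)\tau]$. We \emph{code} the path by a sequence of nodes. A cell without a jump gives the idle child. A jump from $x$ to $y$ gives a child of type $(x,y)$. To determine its mark, we cut the cell into consecutive intervals of lengths $\tau w(\omega)$ and take the interval that contains the jump time.

\begin{lemma}\label{LA}
Let $a,r,\Xi,V$ be defined on the tree, with $|\Xi|\le M$ and the coefficients of $r$ bounded by $\eps$. Suppose that $V=g+\Xi$ at the leaves and that \eqref{D1} and \eqref{D2} hold. Then there is a perturbation of size $(M,\eps)$ with the following property. Given $\mu^n_0=\mu_0$, the Nash equilibrium can be coupled with the chain $(\pi_j)$ so that, with probability at least $1-C_n\tau$, the path of $\mu^n$ is coded by $(\pi_j)$. The constant $C_n$ does not depend on $\tau$.
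\end{lemma}
\pf On a path that can be coded, let the common cost be the value of $\Xi$ at its leaf. In each cell, let the individual cost be $r(\pi,\cdot,\cdot)$, where $\pi$ codes the earlier cells. Set these costs to zero when the relevant code does not exist.

Let $V^i$ solve \eqref{HJB}. These functions and their time derivatives are bounded by $C_n$. Let $e_j$ be the supremum of $|V^i(j\tau,h)-V(\pi,x_i)|$ over $i$ and over the histories $h$ up to time $j\tau$ that have a code $\pi$. Then $e_J=0$.

Fix such an $h$, and let $t$ lie in the next cell. At time $(j+1)\tau$, the history $h$ is coded by $\pi^\emptyset$. The history $h\oplus(t,l,y)$ is coded by the child of type $(x_l,y)$ whose mark is determined by $t$. So the values of $V^i(t,\cdot)$ at these histories are within $e_{j+1}+C_n\tau$ of the values of $V$ at these children. By \eqref{D2}, the equilibrium rates at $(t,h)$ are within $C_n(e_{j+1}+\tau)$ of $a(\pi,\cdot)$.

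Integrate \eqref{HJB} over the cell with $h$ fixed, and compare with \eqref{D1}. This gives
$$e_j\le e_{j+1}+C_n\tau(e_{j+1}+\tau),$$
and hence $e_j\le C_n\tau$ for all $j$. In each cell, the probability of each child then differs from its probability under the chain by at most $C_n\tau^2$. Two jumps in one cell have probability at most $C_n\tau^2$. Summing over the $T/\tau$ cells proves the lemma.\qed

\end{document}
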